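\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\len}{len}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title[Resolutions of De Concini--Procesi ideals]
{Minimal free resolutions of De Concini--Procesi ideals}
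\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary partition $\mu$ of $n$, we construct the equivariant
minimal free resolution, over $\C[x_1,\dots,x_n]$, of the cohomology ring
of the Springer fibre of type $\mu$. Its terms are weight spaces in the
cohomology of explicit homogeneous bundles on a flag variety. We also
determine all the equivariant graded Betti numbers in closed form when
$\mu$ is a rectangle with one shorter row attached (in particular, when
$\mu$ has two rows) and when $\mu$ has two columns.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu:\mu_1\ge\cdots\ge\mu_\ell>0$ be a partition of $n$, and let
$R_\mu$ be the complex cohomology ring of the variety of complete flags
fixed by a nilpotent matrix with Jordan blocks of sizes
$\mu_1,\dots,\mu_\ell$. This ring is the quotient of
$S:=\C[x_1,\dots,x_n]$ by an ideal $I_\mu$ which is stable under the
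symmetric group $\fS_n$. It is called the \emph{De Concini--Procesi ideal}
of $\mu$.

Generators of $I_\mu$ were found by De Concini and Procesi \cite{DP} and by
Tanisaki \cite{Tan}. The graded character of $R_\mu$ is given by the
Kostka--Foulkes polynomials (cf.\ \cite{GP}). The next problem is to
describe the minimal free resolution of $R_\mu$ over $S$. The character
determines only the alternating sum of its terms.

Biagioli, Faridi and Rosas \cite{BFR} solved this problem for hooks, and
Galetto \cite{Gal} made their solution equivariant. The method rests on the
fact that, for a hook, $I_\mu$ is a monomial ideal plus a regular sequence.
Apart from hooks, the only case I know of is that of two rows of equal or
almost equal length. There $R_\mu$ is defined by $n$ squares in $n-1$
variables, and its Betti numbers are studied in \cite{Di}.

In this paper we construct the minimal resolution for every $\mu$. Let
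$V=\C^n$, let $X$ be the variety of flags
$V=V_0\supset V_1\supset\cdots\supset V_\ell$ with $V_a$ of codimension
$a$, and let $L_\mu=\bigotimes_a(V_{a-1}/V_a)^{\mu_a}$. Let $\xi$ be the
bundle of endomorphisms of $V$ which preserve the flag and vanish on
$V_\ell$. We prove that
$$
\Tor^S_{n-i}(R_\mu,\C)_{e(\mu)-d}\;\simeq\;
\epsilon\otimes H^{d-i}(X,\wedge^d\xi\otimes L_\mu)_{\one}
$$
for all $i$ and $d$ (cf.\ Theorem \ref{general}). Here
$e(\mu)=\sum_a a\mu_a$, $\epsilon$ is the sign representation, and the
subscript $\one$ denotes the weight space of weight $(1,\dots,1)$.

The complex comes from the Kempf--Lascoux--Weyman construction \cite{We},
which has long been used to study Kostka--Foulkes polynomials on the space
of all matrices (see, e.g., \cite{SW}). We restrict it to the diagonal
matrices, where the underlying Koszul complex is far from exact, and show
that its part of weight $\one$ is nevertheless acyclic. The module it
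resolves is then recognized from the first and last terms alone (cf.\
Theorem \ref{recognize}).

In a second direction, the same criterion gives closed formulas. We obtain
every equivariant Betti number of $R_\mu$ when $\mu=(r^h,b)$ with
$0\le b<r$ (cf.\ Theorem \ref{boxrow}). This covers all rectangles and all
partitions with two rows. We do the same for all partitions with two
columns (cf.\ Theorem \ref{twocol}).

We do not obtain a closed combinatorial formula for arbitrary $\mu$. The
bundles $\wedge^d\xi$ are not completely reducible in general. Bott's
theorem then bounds the Betti numbers from above, and it determines them at
the end of the resolution (cf.\ Corollary \ref{tail}).

The facts about $R_\mu$ which we use, and the statement of Bott's theorem,
are collected in the appendix.

\section{Preliminaries}\label{prelim}

We write $[\nu]$ for the Specht module of a partition $\nu$, $\nu'$ for the
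conjugate partition, and $\ch$ for the Frobenius characteristic. Thus
$\ch[\nu]=s_\nu$ and $[1^n]=\epsilon$. Schur functors are denoted by
$\bS_\nu$. If $|\nu|=n$, then $(\bS_\nu V)_\one\simeq[\nu]$ as a module for
the permutation matrices. Put
$$
n(\mu):=\sum_a(a-1)\mu_a,\qquad e(\mu):=n+n(\mu).
$$

It is convenient to work with the graded dual $\omega_\mu$ of $R_\mu$,
normalized by $(\omega_\mu)_d=((R_\mu)_{n(\mu)-d})^*$. The Koszul complex
on $x_1,\dots,x_n$ is self-dual, and so is every representation of $\fS_n$.
Hence
\begin{equation}\label{duality}
\Tor^S_{n-i}(R_\mu,\C)_{e(\mu)-d}\simeq
\epsilon\otimes\Tor^S_i(\omega_\mu,\C)_d .
\end{equation}
The equivariant Betti numbers of $R_\mu$ are therefore recorded by
$$
B_\mu(q,t):=\sum_{i,d}t^iq^d\,\ch\Tor_i^S(\omega_\mu,\C)_d .
$$

\subsection{Free complexes}
A \emph{free complex} over a positively graded polynomial ring is a bounded
complex of finitely generated graded free modules. It is \emph{minimal} if
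its differential vanishes modulo the irrelevant ideal. A free complex $F$
is quasi-isomorphic to a minimal one, whose $i$-th term is freely generated
by $H_i(F\otimes\C)$. This also holds equivariantly for a reductive group.
The \emph{support} of $F$ is the support of its homology. Equivalently, it
is the set of points at which the fibre of $F$ is not exact.

\begin{lem}\label{acyclic}
Let $F$ be a free complex concentrated in homological degrees $0,\dots,c$,
whose support has codimension at least $c$. Then $H_i(F)=0$ for $i>0$, and
$H_0(F)$ is either zero or Cohen--Macaulay of codimension $c$. In
particular, $F$ is exact if its support has codimension greater than $c$.
\end{lem}

\begin{proof}
If $\bigoplus_{i>0}H_i(F)\ne0$, localize at a minimal prime of this module.
The local ring has depth at least $c$, which contradicts the acyclicity
lemma of Peskine and Szpiro (see \cite[\S1.4]{BH}). So $H_0(F)$ has
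projective dimension at most $c$. The rest follows from the
Auslander--Buchsbaum formula.
\end{proof}

We denote by $\Kos_h$ the Koszul complex over $S$ on the power sums
$p_1,\dots,p_h$. It is minimal, and $\fS_n$ acts trivially on its
generators. Tensoring a minimal complex with $\Kos_h$ multiplies the
generating function of its terms by $\prod_{v=1}^h(1+tq^v)$.

\subsection{Complexes attached to homogeneous bundles}
Let $X$ be a partial flag variety of $GL(V)$, let
$\xi\subset\End(V)\otimes\cO_X$ be a homogeneous subbundle, and let $L$ be
a homogeneous line bundle. We regard a point $x\in\C^n=\operatorname{Spec}S$
as a diagonal matrix. It defines a cosection
$$
\sigma_x:\xi\to\cO_X,\qquad \varphi\mapsto\tr(x\varphi),
$$
and hence a Koszul complex $K(x)=\wedge^\bullet\xi\otimes L$ on $X$.

As $x$ varies, the $K(x)$ form a complex of vector bundles on
$X\times\C^n$, equivariant for the group of monomial matrices. Its derived
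direct image on $\C^n$ is represented by a minimal equivariant free
complex. This is the complex of \cite[Chapter 5]{We}, restricted to the
diagonal matrices. The diagonal torus acts trivially on $S$, so we may take
the part of weight $\one$. The result is a minimal $\fS_n$-equivariant free
complex, which we call $F(X,\xi,L)$.

By base change, the fibre of $F(X,\xi,L)$ at $x$ computes the weight $\one$
part of the hypercohomology of $K(x)$. The differential of $K(0)$ is zero,
so
\begin{equation}\label{terms}
F(X,\xi,L)_i=\bigoplus_d
H^{d-i}(X,\wedge^d\xi\otimes L)_\one\otimes S(-d).
\end{equation}

For $J\subset\{1,\dots,n\}$, let $\lambda_J$ be the one-parameter subgroup
which scales the basis vectors indexed by $J$ with weight one and fixes the
others. The \emph{moving part} of a representation of $\lambda_J$ is the
sum of its weight spaces of nonzero weight. If $z\in X$ is a zero of
$\sigma_x$, the derivative of $\sigma_x$ at $z$ is the pairing
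\begin{equation}\label{pairing}
T_zX\times\xi_z\to\C,\qquad (u,\varphi)\mapsto\tr([x,u]\varphi),
\end{equation}
where tangent vectors are represented by elements $u\in\End(V)$.

\begin{lem}\label{localize}
Let $x\in\C^n$ and $J\subset\{1,\dots,n\}$. Assume that every zero $z$ of
$\sigma_x$ satisfies the following:
\begin{enumerate}
\item $z$ is fixed by $\lambda_J$.
\item The pairing \eqref{pairing} is perfect between the moving parts of
$T_zX$ and $\xi_z$.
\item The weight of $\lambda_J$ on $L_z$ is different from $|J|$.
\end{enumerate}
Then $x$ does not lie in the support of $F(X,\xi,L)$.
\end{lem}

\begin{proof}
Let $Y$ be the fixed locus of $\lambda_J$, which is smooth. Write
$\xi|_Y=\xi^{\rm fix}\oplus\xi^{\rm mov}$. Since $\sigma_x$ is
$\lambda_J$-invariant, its restriction to $Y$ vanishes on $\xi^{\rm mov}$.
Restriction and projection therefore give a $\lambda_J$-equivariant map
from $K(x)$ to the Koszul complex
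$K_Y=\wedge^\bullet\xi^{\rm fix}\otimes L|_Y$.

This map is a quasi-isomorphism. Indeed, both complexes are exact away from
the zeros of $\sigma_x$. Near a zero $z$, lift local bases of
$\xi^{\rm mov}$ and $\xi^{\rm fix}$ to a local basis of $\xi$. The values
of $\sigma_x$ on the first group of basis vectors lie in the ideal of $Y$.
By (2), their differentials at $z$ form a basis of the conormal space of
$Y$. So they are a regular sequence generating that ideal near $z$, and the
claim follows.

On a component of $Y$ without zeros, $K_Y$ is exact. On any other
component, $\lambda_J$ acts on all the terms of $K_Y$ by a single weight,
which by (3) is not $|J|$. But a vector of weight $\one$ has
$\lambda_J$-weight $|J|$.
\end{proof}

\section{A characterization of the resolution of $\omega_\mu$}

\begin{thm}\label{recognize}
Let $\mu$ be a partition of $n$, and let $F$ be a minimal
$\fS_n$-equivariant free complex over $S$ satisfying the following:
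\begin{enumerate}
\item $F$ is concentrated in degrees $0,\dots,n$, and its support is
contained in $\{0\}$.
\item $F_0\simeq[\mu]\otimes S$.
\item $F_n$ is either zero or isomorphic to $\epsilon\otimes S(-e(\mu))$.
\end{enumerate}
Then $F$ is the minimal free resolution of $\omega_\mu$.
\end{thm}

\begin{proof}
By minimality, $M=H_0(F)$ is nonzero. By Lemma \ref{acyclic}, $F$ is its
minimal resolution. The module $M$ has finite length, and
$$
\Tor_n^S(M,\C)\simeq\epsilon\otimes\operatorname{soc}(M)(-n).
$$
So $F_n\ne0$, and the socle of $M$ is a single trivial representation in
degree $n(\mu)$. The graded dual of $M$, normalized as in Section
\ref{prelim}, is therefore $S/I$ for an $\fS_n$-stable homogeneous ideal
$I$. By (2), the socle of $S/I$ is $[\mu]$, placed in degree $n(\mu)$.

This property determines $I$. Let $U$ be the sum of the isotypic components
of $S_{n(\mu)}$ other than that of $[\mu]$. The top degree of $S/I$ is
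$n(\mu)$, and $[\mu]$ occurs only once in $S_{n(\mu)}$ (Theorem
\ref{springer}). Hence $I_{n(\mu)}=U$. Every nonzero homogeneous element of
$S/I$ has a nonzero multiple in the socle. Thus, for $d\le n(\mu)$,
$$
I_d=\{f\in S_d:\ f\,S_{n(\mu)-d}\subset U\}.
$$
By Theorem \ref{springer}, the same argument applies to $I_\mu$. Hence
$I=I_\mu$ and $M\simeq\omega_\mu$.
\end{proof}

\begin{remark}
(a) The second paragraph of the proof adapts an argument of Kumar and
Thomsen \cite[Theorem 3]{KT}, who use it for Gorenstein quotients whose
socle is the sign representation.

(b) A different homological characterization of the modules $\omega_\mu$,
by orthogonality relations over $S\rtimes\fS_n$, is due to Kato
\cite{Kato}.
\end{remark}

\section{Flag varieties and the resolution for an arbitrary partition}

Fix a partition $\mu$ of $n$ with $\ell$ parts, and let $X$, $\xi$ and
$L_\mu$ be as in the introduction. Put $L_a=V_{a-1}/V_a$.

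\begin{thm}\label{general}
The complex $F(X,\xi,L_\mu)$ is the minimal free resolution of
$\omega_\mu$. Thus, for all $i$ and $d$, there is an isomorphism of
$\fS_n$-modules
$$
\Tor^S_{n-i}(R_\mu,\C)_{e(\mu)-d}\simeq
\epsilon\otimes H^{d-i}(X,\wedge^d\xi\otimes L_\mu)_\one .
$$
\end{thm}

We need two lemmas. The first controls the support of the complex, and the
second controls its terms.

\begin{lem}\label{origin}
The support of $F(X,\xi,L_\mu)$ is contained in $\{0\}$.
\end{lem}

\begin{proof}
Let $x\ne0$ and $J=\{j:x_j\ne0\}$. Write $V=V'\oplus V''$, where
$V'=\ker x$ and $V''=\operatorname{im}x$. We verify the hypotheses of Lemma
\ref{localize}.

Inside $\End(V)$ we have $\xi=\sum_{a=1}^\ell\Hom(V/V_a,V_{a-1})$. So a
flag is a zero of $\sigma_x$ if and only if $xV_{a-1}\subset V_a$ for all
$a$. In that case $V''=x^\ell V\subset V_\ell$. Hence the flag is fixed by
$\lambda_J$, and $\lambda_J$ acts on the fibre of $L_\mu$ with weight
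$0\ne|J|$.

The moving part of the tangent space is $\Hom(V'',V/V_\ell)$, and that of
the fibre of $\xi$ is $\Hom(V/V_\ell,V'')$. For $u:V''\to V'$ we have
$[x,u]=-ux$. Since $x$ is invertible on $V''$, the pairing \eqref{pairing}
between these two spaces is perfect.
\end{proof}

\begin{lem}\label{step}
Let $\cE$ be a vector bundle of rank $f+1$. Let $\pi$ be the projection
from the bundle of its rank one quotients, with tautological sequence
$0\to\cR\to\pi^*\cE\to\cQ\to0$. Let $c\ge1$ and $0\le j\le f+1$, and let
$\kappa$ be a partition with at most $f$ parts and $\kappa_1\le c$. Suppose
that
$$
\mathcal G:=R^p\pi_*(\cQ^{c-j}\otimes\bS_\kappa\cR)\otimes\wedge^j\cE\ne0 .
$$
Then $0\le j-p\le c$, and $\mathcal G$ is a direct sum of bundles
$\bS_\tau\cE$ for partitions $\tau$ of $|\kappa|+c$ with $\tau_1\le c$.
Moreover:
\begin{enumerate}
\item[(a)] If $j-p=0$, then $j=0$.
\item[(b)] If $j-p=c$ and $\kappa=(1^s)$, then $j=c+s$ and
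$\mathcal G=\wedge^{c+s}\cE$.
\item[(c)] If $p>0$, then $j-p\ge c-\kappa_1+1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{bott}, we have $0\le p\le f$, the sequence
$$
\theta=(\kappa_1-1,\dots,\kappa_p-1,\ c-j+p,\ \kappa_{p+1},\dots,\kappa_f)
$$
is weakly decreasing, and $\mathcal G=\bS_\theta\cE\otimes\wedge^j\cE$.

If $p<f$, then $c-j+p\ge\kappa_{p+1}\ge0$. If $p=f$, then
$c-j+p\ge c-1\ge0$. So $\theta$ is a partition and $j-p\le c$. If $p>0$,
the inequality $c-j+p\le\kappa_1-1$ gives (c), and in particular
$j-p\ge1$. This proves that $j-p\ge0$, and it proves (a).

If $j=0$, then $\theta=(c,\kappa)$. If $j>0$, then $\theta_1$ is $c-j$ or
$\kappa_1-1$, so $\theta_1\le c-1$. In both cases Pieri's rule gives
$\tau_1\le c$.

In the situation of (b), the entry $c-j+p$ is zero. Since $\theta$ is
weakly decreasing, this forces $p=s$. Hence $\theta=0$ and $j=c+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
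The subbundles $\{\varphi\in\xi:\varphi(V_a)=0\}$ filter $\xi$, with
successive quotients $L_a^{-1}\otimes V_{a-1}$ for $1\le a\le\ell$. So
$\wedge^d\xi\otimes L_\mu$ has a homogeneous filtration whose quotients are
the bundles
\begin{equation}\label{pieces}
\bigotimes_{a=1}^\ell
\bigl(L_a^{\mu_a-j_a}\otimes\wedge^{j_a}V_{a-1}\bigr),
\qquad j_1+\cdots+j_\ell=d .
\end{equation}

Push \eqref{pieces} forward by forgetting $V_\ell,V_{\ell-1},\dots,V_1$ in
turn. The step which forgets $V_a$ is described by Lemma \ref{step}, with
$\cE=V_{a-1}$, $c=\mu_a$ and $j=j_a$. At the first step $\kappa$ is empty.
At each later step $\kappa$ is one of the partitions $\tau$ produced by the
preceding step, so $\kappa_1\le\mu_{a+1}\le\mu_a$ as required. Let $p_a$ be
the cohomological degree at the step which forgets $V_a$.

By the Leray spectral sequences and the filtration,
$H^{d-i}(X,\wedge^d\xi\otimes L_\mu)$ is a subquotient of the sum of the
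representations $\bS_\tau V$ obtained in this way with
$$
d=\sum_aj_a,\qquad i=\sum_a(j_a-p_a).
$$
Since $0\le j_a-p_a\le\mu_a$, it vanishes unless $0\le i\le n$.

If $i=0$, then all the $j_a$ vanish by Lemma \ref{step}(a). So $d=0$, and
the group is $H^0(X,L_\mu)=\bS_\mu V$.

If $i=n$, then $j_a-p_a=\mu_a$ for all $a$. By Lemma \ref{step}(b) and
descending induction on $a$, we get $j_a=\mu_a+\cdots+\mu_\ell$, and the
bundle obtained after forgetting $V_a$ is $\wedge^{j_a}V_{a-1}$. So
$d=e(\mu)$, and the group is a subquotient of $\wedge^nV$.

By \eqref{terms} and Lemma \ref{origin}, the hypotheses of Theorem
\ref{recognize} hold. The last assertion follows from \eqref{duality}.
\end{proof}

\begin{cor}\label{tail}
Every $[\nu]$ which occurs in $\Tor^S_*(R_\mu,\C)$ has at most $\mu_1$
rows. Further, suppose that $\mu_a-\mu_{a+1}\ge\delta$ for all $a<\ell$.
Then, for $i\le\delta$, the module $\Tor_i^S(\omega_\mu,\C)$ is
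concentrated in degree $i$. Its characteristic is the coefficient of
$(-q)^i$ in the Hall--Littlewood function $Q_\mu(q)$.
\end{cor}

\begin{proof}
The partitions $\tau$ obtained at the last step above have
$\tau_1\le\mu_1$. With \eqref{duality}, this gives the first assertion.

We always have $p_\ell=0$, by Lemma \ref{step}(c) and the bound
$j_\ell-p_\ell\le\mu_\ell$. If $p_a>0$ for some $a<\ell$, then Lemma
\ref{step}(c) gives $i\ge\mu_a-\mu_{a+1}+1>\delta$. So $d=i$ whenever
$i\le\delta$. It follows that, for $d\le\delta$, only $\Tor_d$ can be
nonzero in degree $d$. Finally, $B_\mu(q,-1)=Q_\mu(q)$ by Theorem
\ref{springer}.
\end{proof}

\section{Grassmannians and rectangles}\label{rect}

Fix integers $r,h\ge1$, and let $n=rh$ throughout this section. For a
partition $\kappa$, let $\ct(\kappa)$ be the sum of the contents (column
index minus row index) of its boxes.

\begin{defn}\label{defP}
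Let $\mathcal P(r,h)$ be the set of partitions $\kappa$ of $rh$ with
$\kappa_1\le r$ for which the numbers $\kappa'_j-j$, $1\le j\le r$, are
pairwise incongruent modulo $r$. For $\kappa\in\mathcal P(r,h)$, put
$$
\len(\kappa):=\sum_{1\le j<k\le r}
\Bigl\lfloor\frac{\kappa'_j-\kappa'_k+k-j}{r}\Bigr\rfloor,
\qquad
\deg(\kappa):=\frac{\ct(r^h)-\ct(\kappa)}{r}.
$$
\end{defn}

For such a $\kappa$ and $0\le c<r$, exactly one of the numbers
$j-1-\kappa'_j$ is congruent to $c$ modulo $r$. We write it as
$$
z_c=c-ra_c .
$$
Then $a_c\ge0$ and $\sum_ca_c=h$, and $\kappa\mapsto(a_0,\dots,a_{r-1})$ is
a bijection onto the set of all such sequences. Summing contents column by
column gives $2\ct(\kappa)=rh-\sum_c(z_c^2-c^2)$. Also
$2\ct(r^h)=rh(r-h)$. Hence
\begin{equation}\label{degree}
\deg(\kappa)=\sum_c\Bigl(r\binom{a_c+1}{2}-ca_c\Bigr)-\binom{h+1}{2}.
\end{equation}

Consider the $h$-element set
$D=\{z_c+ur:\ 0\le c<r,\ 1\le u\le a_c\}$. An inequality $z_c+ur<z_{c'}$
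forces $u\le a_c$, because $z_{c'}<r$. Therefore
\begin{equation}\label{length}
\len(\kappa)=\#\{(\beta,c):\ \beta\in D,\ 0\le c<r,\ \beta<z_c\}.
\end{equation}

\begin{lem}\label{extreme}
Let $\kappa\in\mathcal P(r,h)$. Then $\len(\kappa)=0$ if and only if
$\kappa=(r^h)$. Moreover,
$$
\len(\kappa)\le(r-1)h-\kappa_1+1 .
$$
If equality holds, then $\kappa$ is a hook and
$\deg(\kappa)=(r-1)\binom h2+(r-\kappa_1)h$.
\end{lem}

\begin{proof}
The condition $\len(\kappa)=0$ means that $\kappa'_1=\kappa'_r$, which
gives the first assertion.

An element $\beta\in D$ is larger than the $z_c$ in its own residue class.
So, by \eqref{length}, $(r-1)h-\len(\kappa)$ counts the pairs $(\beta,c)$
with $\beta\in D$, $\beta\not\equiv c\pmod r$ and $z_c<\beta$.

Let $c_0$ be the largest $c$ with $a_c>0$. Then $c_0\in D$. We have $z_c=c$
for $c>c_0$, and $z_c<c_0$ for $c\le c_0$. It follows that
$\kappa_1=c_0+1$, and that $\beta=c_0$ belongs to exactly $\kappa_1-1$ of
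the pairs. This proves the inequality.

If $a_c>0$ for some $c\ne c_0$, then $c\in D$ and $z_{c_0}<0\le c$, so
$(c,c_0)$ is a further pair. Thus equality forces $a_{c_0}=h$. In that case
$\kappa$ is a hook, and \eqref{degree} gives its degree.
\end{proof}

Let $\mathrm{Gr}$ be the Grassmannian of $h$-dimensional quotients of $V$,
with tautological sequence $0\to\cR\to V\otimes\cO\to\cQ\to0$. Put
$$
E(r,h):=F\bigl(\mathrm{Gr},\ \Hom(\cQ,\cR),\ (\det\cQ)^r\bigr).
$$
Let $Z(r,h)\subset\C^{rh}$ be the set of points at which every value occurs
among the coordinates with multiplicity divisible by $r$. It is a union of
linear subspaces of dimension $h$.

\begin{prop}\label{rectangle}
The complex $E(r,h)$ has the following properties:
\begin{enumerate}
\item Its support is contained in $Z(r,h)$.
\item Its $i$-th term is $\bigoplus[\kappa]\otimes S(-\deg(\kappa))$,
the sum being over the $\kappa\in\mathcal P(r,h)$ with $\len(\kappa)=i$.
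\item It resolves a Cohen--Macaulay module $M(r,h)$ of dimension $h$.
\item $E(r,h)\otimes\Kos_h$ is the minimal resolution of $\omega_{(r^h)}$.
\item Every $[\nu]$ which occurs in $M(r,h)$ has at most $h$ rows.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that the value $\gamma$ occurs among the coordinates of $x$ on
a set $J$ with $r\nmid|J|$. The zeros of $\sigma_x$ are the $x$-stable
subspaces, and these are fixed by $\lambda_J$. At such a point the tangent
space is $\Hom(\cR,\cQ)$. Its moving part is spanned by maps between two
eigenspaces of $x$, exactly one of which has eigenvalue $\gamma$. So
$\operatorname{ad}x$ is invertible on it. The weight of $\lambda_J$ on
$(\det\cQ)^r$ is divisible by $r$. Hence Lemma \ref{localize} applies.

(2) By Cauchy's formula, $\wedge^d\Hom(\cQ,\cR)\otimes(\det\cQ)^r$ is the
direct sum of the bundles
$$
\bS_{(r-\alpha_h,\dots,r-\alpha_1)}\cQ\otimes\bS_{\alpha'}\cR,
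$$
where $\alpha$ runs over the partitions of $d$ with at most $h$ parts and
$\alpha_1\le n-h$. The sets
$$
H=\{k-1-h-\alpha_k:1\le k\le h\},\qquad
H'=\{\alpha'_l-h-l:1\le l\le n-h\}
$$
are complementary in $\{-n,\dots,-1\}$ (cf.\ \cite[I, (1.7)]{Mac}). Every
$h$-element subset $H$ arises exactly once, and
$$
d=\#\{(\eta,\eta')\in H\times H':\eta<\eta'\}
=-\sum_{\eta\in H}\eta-\binom{h+1}2 .
$$

The numbers $\theta_k-k$ of Theorem \ref{bott} are the elements of $H+r$,
followed by those of $H'$. They are distinct if and only if, for each
$\eta\in H$, either $\eta+r\in H$ or $\eta+r\ge0$. This means that
$$
H=\{c-ur:\ 0\le c<r,\ 1\le u\le a_c\}
$$
for some $a_c\ge0$ with sum $h$. Let $\kappa\in\mathcal P(r,h)$ correspond
to $(a_c)$. Then $H+r=D$, and
$$
D\cup H'=\{-n,\dots,r-1\}\setminus\{z_0,\dots,z_{r-1}\}
=\{\kappa_k-k:1\le k\le n\}.
$$
So the cohomology is $\bS_\kappa V$, and $d=\deg(\kappa)$ by
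\eqref{degree}.

The cohomological degree $p$ is the number of pairs
$(\eta,\eta')\in H\times H'$ with $\eta+r<\eta'$. Hence $d-p$ is the number
of pairs with $\eta<\eta'<\eta+r$. The elements of $H'$ congruent to $c$
are the integers in that class which are at least $-n$ and less than $z_c$.
So, for given $\eta$ and $c$, there is one such $\eta'$ in the class of $c$
if $\eta+r<z_c$, and there is none otherwise. By \eqref{length},
$d-p=\len(\kappa)$. Now apply \eqref{terms}.

(3) By Lemma \ref{extreme}, the complex lies in degrees $0,\dots,n-h$. So
(3) follows from (1) and Lemma \ref{acyclic}.

(4) On a component of $Z(r,h)$ with block values
$\gamma_1,\dots,\gamma_h$, we have $p_v=r\sum_j\gamma_j^v$. Hence
$p_1,\dots,p_h$ vanish simultaneously on $Z(r,h)$ only at the origin. By
Lemma \ref{extreme}, the term of $E(r,h)\otimes\Kos_h$ in degree $0$ is
$[r^h]\otimes S$. The term in degree $n$ can only come from $\kappa=(1^n)$,
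and it is generated in degree
$$
(r-1)\binom{h+1}2+\binom{h+1}2=e(r^h).
$$
So Theorem \ref{recognize} applies.

(5) By (4), $M(r,h)/(p_1,\dots,p_h)M(r,h)\simeq\omega_{(r^h)}$. By
Nakayama's lemma, $M(r,h)$ is a quotient of
$\omega_{(r^h)}\otimes\C[p_1,\dots,p_h]$ as a representation. Now use
Theorem \ref{springer} and Young's rule.
\end{proof}

\begin{remark}
The calculation in (2) is that of the twisted Hodge cohomology of a
Grassmannian, which goes back to Snow \cite{Snow} (see also \cite{GH}). The
statistics in Definition \ref{defP} are those which occur in the
Garland--Lepowsky theorem \cite{GL} for affine $\mathfrak{sl}_r$.
Resolutions of a similar shape are known for unitary modules over rational
Cherednik algebras (cf.\ \cite{BGS, BNS}).
\end{remark}

\section{Betti numbers of $R_\mu$ (rectangle with a shorter row)}

\begin{thm}\label{boxrow}
Let $\mu=(r^h,b)$, where $h\ge0$, $0\le b<r$ and $n=rh+b\ge1$. Then
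$$
B_\mu(q,t)=\prod_{v=1}^h(1+tq^v)
\sum_{\kappa\in\mathcal P(r,h+1)}
t^{\len(\kappa)}q^{\deg(\kappa)}\,s_{\kappa/(r-b)} .
$$
\end{thm}

\begin{proof}
Put $s=r-b\ge1$. Regard $E(r,h+1)$ as a complex over $S[y_1,\dots,y_s]$.
Set $y_1=\cdots=y_s=0$, and take invariants under the group $\fS_s$ which
permutes the $y_j$. This gives a minimal $\fS_n$-equivariant free complex
$F$ over $S$. By Proposition \ref{rectangle}(2), the terms of
$F\otimes\Kos_h$ are given by the right side of the asserted formula. It
remains to check the hypotheses of Theorem \ref{recognize}.

If $x$ lies in the support of $F$, then $(x,0)\in Z(r,h+1)$. So the nonzero
coordinates of $x$ fall into at most $h$ blocks of $r$ equal values. If
moreover $p_1(x)=\cdots=p_h(x)=0$, then $x=0$.

By Lemma \ref{extreme}, only $\kappa=(r^{h+1})$ contributes to $F_0$. It
has degree zero, and $s_{\kappa/(s)}=s_\mu$.

Finally, $s_{\kappa/(s)}=0$ unless $\kappa_1\ge s$. In that case Lemma
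\ref{extreme} gives
$$
\len(\kappa)\le(r-1)(h+1)-s+1=n-h .
$$
If equality holds, then $\kappa=(s,1^n)$. Thus $s_{\kappa/(s)}=s_{1^n}$ and
$\deg(\kappa)=(r-1)\binom{h+1}2+b(h+1)$. So $F\otimes\Kos_h$ lies in
degrees $0,\dots,n$. Its last term is generated by at most one sign
representation, in degree $r\binom{h+1}2+b(h+1)=e(\mu)$.
\end{proof}

\begin{remark}
For example, the elements of $\mathcal P(3,2)$ are as follows.
$$
\begin{array}{c|cccccc}
\kappa&(3,3)&(3,2,1)&(2,2,2)&(3,1^3)&(2,1^4)&(1^6)\\ \hline
\len&0&1&2&2&3&4\\
\deg&0&1&2&2&4&6
\end{array}
$$
Take $\mu=(3,2)$. Theorem \ref{boxrow} and \eqref{duality} show that
$\sum t^iq^d\dim\Tor_i^S(R_\mu,\C)_d$ is equal to
$$
(1+tq)(1+5tq^2+15t^2q^4+16t^3q^5+5t^4q^6).
$$
For $\mu=(3,1)$, the same table gives $(1+tq)(1+6tq^2+8t^2q^3+3t^3q^4)$.
This agrees with the description $I_{(3,1)}=(p_1)+(x_1,\dots,x_4)^2$.
\end{remark}

\section{Betti numbers of $R_\mu$ (two column case)}

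Let $\mu=(2^b,1^k)$, so that $n=2b+k$. Let $m=b+k$ be the number of rows.

\begin{thm}\label{twocol}
For $\mu=(2^b,1^k)$,
$$
B_\mu(q,t)=\prod_{v=1}^b(1+tq^v)\ \sum_{j=0}^b
t^jq^{\binom{j+1}2}\prod_{v=1}^k(1+tq^{j+v})\ s_{(2^{b-j},1^{k+2j})}.
$$
In particular, the Betti numbers of $R_\mu$ have sum $2^{b+k}\binom nb$.
\end{thm}

We again start from a rectangle. Since $2m=n+k$, we may regard $E(2,m)$ as
a complex over $S[y_1,\dots,y_k]$. By Proposition \ref{rectangle}, its
$i$-th term, for $0\le i\le m$, is generated by $[\kappa^i]$ in degree
$\binom{i+1}2$, where $\kappa^i$ has columns of lengths $m+i$ and $m-i$.
Let $\fS_k$ permute the $y_j$, and put
$$
A:=\C[y_1,\dots,y_k]^{\fS_k},\qquad
G:=\Hom_{\fS_k}(\epsilon,E(2,m)).
$$
Write $M=M(2,m)$. Then $G$ is an $\fS_n$-equivariant free resolution, over
$S\otimes A$, of $M^-:=\Hom_{\fS_k}(\epsilon,M)$.

The irreducible components $Z_\pi$ of $Z(2,m)$ are indexed by the perfect
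matchings $\pi$ of the $2m$ variables. Call $\pi$ \emph{admissible} if it
matches each $y_j$ with one of $x_1,\dots,x_n$.

\begin{lem}\label{admissible}
The support of $M^-$ is contained in the image of the union of the $Z_\pi$
with $\pi$ admissible.
\end{lem}

\begin{proof}
Over $S\otimes A$, the module $M^-$ is a direct summand of $M$, which is
Cohen--Macaulay of dimension $m$. So every irreducible component of its
support is the image of some $Z_\pi$. Suppose that such a $\pi$ matches two
of the $y_j$.

Let $z$ be a general point of $Z_\pi$, with maximal ideal $\mathfrak m_z$.
Its stabilizer in $\fS_{2m}$ is $W\simeq(\fS_2)^m$, and $W\cap\fS_k$
contains a transposition. The completion of $M^-$ at the image of $z$ is
$\Hom_{W\cap\fS_k}(\epsilon,\widehat M_z)$, and it is nonzero. Hence, for
some $N$, the module $M/\mathfrak m_z^NM$ contains a nontrivial character
$\chi$ of $W$.

By the Chinese remainder theorem, $M$ maps onto
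$\Ind_W^{\fS_{2m}}(M/\mathfrak m_z^NM)$. So every constituent of
$\Ind_W^{\fS_{2m}}\chi$ occurs in $M$. The characteristic of this induced
representation is $s_{2}^{m-c}s_{1,1}^{c}$ for some $c\ge1$. It contains
$s_{(2^{m-c},1^{2c})}$, whose diagram has $m+c$ rows. This contradicts
Proposition \ref{rectangle}(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{twocol}]
Let $F$ be the minimal free complex over $S$ which is quasi-isomorphic to
$G\otimes_A\C$. We first compute its terms. For a partition $\nu$ of $n$,
consider the free complex over $A$ given by
$$
C^\nu:=\Hom_{\fS_n}([\nu],\,G\otimes_S\C).
$$
The multiplicity space of $[\nu]$ among the generators of $F_i$ is
$H_i(C^\nu\otimes_A\C)$. On an admissible $Z_\pi$, the condition $x=0$
implies $y=0$. By Lemma \ref{admissible}, the support of $C^\nu$ is
therefore contained in the origin of $\operatorname{Spec}A$, which has
codimension $k$.

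The term $C_i^\nu$ vanishes unless $\nu\subset\kappa^i$. So we may assume
that $\nu'=(m+j,b-j)$ for an integer $j\le b$. Then $\nu\subset\kappa^i$
means that $j\le i\le j+k$.

If $j<0$, the complex $C^\nu$ lies in degrees $0,\dots,k-1$. By Lemma
\ref{acyclic} it is exact, so $[\nu]$ does not occur in $F$.

Let $j\ge0$ and $0\le u\le k$. The skew diagram $\kappa^{j+u}/\nu$ consists
of two columns, of lengths $u$ and $k-u$, with no row in common. The
corresponding representation of $\fS_k$ is induced from the sign of
$\fS_u\times\fS_{k-u}$. Hence
$$
C^\nu_{j+u}\simeq\C[y_1,\dots,y_k]^{\fS_u\times\fS_{k-u}}
\bigl(-\tbinom{j+u+1}2\bigr).
$$
In particular, $C_j^\nu$ has one generator, of degree $\binom{j+1}2$, and
$C^\nu_{j+1}$ has $k$ generators, of degrees $\binom{j+1}2+j+v$ for
$1\le v\le k$. By Lemma \ref{acyclic}, the only homology of $C^\nu$ is
$$
H_j(C^\nu)\simeq\bigl(A/(f_1,\dots,f_k)\bigr)\bigl(-\tbinom{j+1}2\bigr),
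\qquad \deg f_v=j+v .
$$
This module has finite length, so $f_1,\dots,f_k$ is a regular sequence.
Its Koszul complex is minimal. Therefore the homology of
$C^\nu\otimes_A\C$ has generating function
$$
t^jq^{\binom{j+1}2}\prod_{v=1}^k(1+tq^{j+v}).
$$
So the terms of $F\otimes\Kos_b$ are given by the right side of the
asserted formula.

We now apply Theorem \ref{recognize}. The complex $F\otimes\Kos_b$ lies in
degrees $0,\dots,n$, and it begins with $[\mu]\otimes S$. Its last term
comes from $j=b$. It is generated by one sign representation, in degree
$\binom{b+1}2+\binom{m+1}2=e(\mu)$.

Finally, let $x$ lie in the support of $F$. Then $(x,0)$ lies on an
admissible $Z_\pi$. So $k$ coordinates of $x$ vanish, and the others form
$b$ pairs of equal values. If moreover $p_1(x)=\cdots=p_b(x)=0$, then
$x=0$. This proves the formula for $B_\mu$.

The last assertion follows from
$\dim[(2^i,1^{n-2i})]=\binom ni-\binom n{i-1}$, summed over $0\le i\le b$.
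\end{proof}

\section{Appendix: Springer fibres and Bott's theorem}

We state here the known results used above. The ring $R_\mu$ is graded by
half the cohomological degree, and $\fS_n$ acts by permuting the variables.

The first assertion below is classical. For the second and fourth, see
\cite{DP, GP}. The third is the theorem of Bergeron and Garsia \cite{BG}
that the inverse system of $I_\mu$ is generated by the Specht polynomials
of shape $\mu$.

\begin{thm}\label{springer}
Let $\mu$ be a partition of $n$.
\begin{enumerate}
\item $[\mu]$ occurs exactly once in $S_{n(\mu)}$.
\item As a representation, $R_\mu$ is induced from the trivial
representation of $\fS_{\mu_1}\times\cdots\times\fS_{\mu_\ell}$.
\item The socle of $R_\mu$ is its top component. It has degree $n(\mu)$ and
is isomorphic to $[\mu]$.
\item $\sum_dq^d\ch(\omega_\mu)_d=\sum_\lambda K_{\lambda\mu}(q)s_\lambda$.
Equivalently, by the Koszul complex, $B_\mu(q,-1)$ is the Hall--Littlewood
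function $Q_\mu(q)$ of \cite[Chapter III]{Mac}.
\end{enumerate}
\end{thm}

We use Bott's theorem in the form given in \cite[Corollary 4.1.9]{We}.

\begin{thm}\label{bott}
Let $\cE$ be a vector bundle of rank $N$ on a complex variety. Let $\pi$ be
the projection from the Grassmann bundle of its rank $h$ quotients, with
tautological sequence $0\to\cR\to\pi^*\cE\to\cQ\to0$. Let $\beta\in\Z^h$
and $\gamma\in\Z^{N-h}$ be weakly decreasing, and put
$\theta=(\beta,\gamma)$.

If the numbers $\theta_k-k$ are not distinct, then all the direct images of
$\bS_\beta\cQ\otimes\bS_\gamma\cR$ vanish. Otherwise, let $p$ be the number
of pairs $k<l$ with $\theta_k-k<\theta_l-l$, and let $\theta^+$ be the
weakly decreasing sequence with $\{\theta^+_k-k\}=\{\theta_k-k\}$. Then the
only nonzero direct image is
$$
R^p\pi_*(\bS_\beta\cQ\otimes\bS_\gamma\cR)\simeq\bS_{\theta^+}\cE .
$$
\end{thm}

\end{document}
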